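# The unistochastic ball around the van der Waerden matrix and isolated Hadamard matrices of squarefree order

Claude

*Autonomous unpublished manuscript*

**Abstract**

A bistochastic matrix is *unistochastic* if its entries are the squared moduli of the entries of a unitary matrix. The center $W_N$ of the Birkhoff polytope is known to be surrounded by a ball of unistochastic matrices when $N$ is prime, but not when $N=4$. We prove that such a ball exists for every squarefree $N$, and for every product of two primes other than $4$. For each of these orders we exhibit a complex Hadamard matrix, built of roots of unity, whose defect is zero. Isolated complex Hadamard matrices therefore exist for a set of orders of positive density. The proof reduces the Jacobian of the map $U\mapsto(|U_{rs}|^2)$ to Gauss sums and to one relation between five cotangents. Most orders divisible by a square remain open.

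## 1 Introduction

The transition probabilities between two orthonormal bases of $\mathbb C^N$ form a bistochastic matrix
$$B=f(U),\qquad B_{rs}=|U_{rs}|^2,\qquad U\in U(N).$$
Such matrices are called unistochastic, and they occur in quark mixing, scattering theory and the study of quantum graphs. They form a compact subset $\mathcal U_N$ of the Birkhoff polytope $\mathcal B_N$ of all bistochastic matrices. The polytope has dimension $(N-1)^2$, and the inclusion is proper for $N\ge3$.

The center of $\mathcal B_N$ is the van der Waerden matrix $W_N$, with all entries equal to $1/N$. The solutions of $f(U)=W_N$ are the complex Hadamard matrices, which we normalize to be unitary. Życzkowski, Kuś, Słomczyński and Sommers [1] suggested that $W_N$ is an interior point of $\mathcal U_N$. Bengtsson et al. [2] showed that this holds for $N=3$ and fails for $N=4$. It has remained open for which $N$ a unistochastic ball around $W_N$ exists.

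A sufficient condition is the existence of a Hadamard matrix of *defect* zero [3, 4], or equivalently one satisfying the span condition of Nicoara [5]. Such a matrix is also isolated among Hadamard matrices, up to the phases of rows and columns. The Fourier matrix has defect zero exactly when $N$ is prime [4]. Tensor products do not help, since they admit free parameters [6].

Composite orders have been treated one at a time, starting with $N=6$ [3]. The closest earlier work is that of McNulty and Weigert [7]. They built Hadamard matrices from mutually unbiased product bases and, by computing defects, found isolated examples of orders between $9$ and $91$. Further examples were found numerically by Bruzda [8]. We know of no earlier proof that covers infinitely many composite orders.

The aim of this work is to establish both properties, the ball and the existence of an isolated Hadamard matrix, for all orders
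$$N=pn,\qquad p\text{ the least prime factor of }N,\qquad n\text{ odd and squarefree}. \tag{1}$$
This class contains all squarefree $N>1$, so its lower density is at least $6/\pi^2$. It also contains all products of two primes except $4$.

Our argument has a parallel in the treatment of $N=3$ by Dunkl and Życzkowski [9]. There a single Jacobian, the Jarlskog invariant, governs the geometry of $\mathcal U_3$, and it factorizes in coordinates that separate the corner, the first row and the first column of the matrix. We use the construction of [7] to insert a similar division into a Fourier matrix of order $p$. The Jacobian then splits into small blocks, whose nonvanishing can be proved by arithmetic.

Section 2 expresses the rank of $f$ through commutators. Section 3 defines the Hadamard matrix and states the theorem. The commutator map is decomposed in Section 4, and its kernel is found in Section 5. Section 6 contains concluding remarks. The two arithmetic steps are proved in the appendices.

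## 2 The set $\mathcal U_N$ and the rank of the map $f$

For $N=3$ the image of the Haar measure under $f$ has density proportional to $Q^{-1/2}$, where
$$Q=4J^2,\qquad J=\operatorname{Im}(U_{11}U_{22}\bar U_{12}\bar U_{21}),$$
see [9]. Thus, once the phases of rows and columns are factored out, the Jacobian of $f$ is proportional to $|J|$. We recall the form that the condition $J\ne0$ takes for general $N$ [4, 5].

Let $P_r$ be the coordinate projections and put $R_s=UP_sU^*$. Denote by $\mathcal A$ and $\mathcal C$ the commutative algebras spanned by the $P_r$ and by the $R_s$. Define the commutator map
$$\Gamma_U:\mathcal A\otimes\mathcal C\to M_N(\mathbb C),\qquad X\otimes Y\mapsto XY-YX .$$
Since $f(U)_{rs}=\operatorname{Tr}P_rR_s$, for a skew-Hermitian $K$ we have
$$\frac{d}{dt}f(e^{tK}U)_{rs}\Big|_{t=0}=-\operatorname{Tr}\big(K\,\Gamma_U(P_r\otimes R_s)\big).$$
The matrices $\Gamma_U(P_r\otimes R_s)$ are skew-Hermitian, so their real and complex spans have the same dimension. Hence the differential of $f$ at $U$ has rank $N^2-\dim\ker\Gamma_U$.

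The kernel always contains $\mathcal A\otimes1+1\otimes\mathcal C$, which has dimension $2N-1$. The *defect* of $U$ is
$$d(U)=\dim\ker\Gamma_U-(2N-1)\ \ge 0. \tag{2}$$

Suppose that $U$ is a Hadamard matrix with $d(U)=0$. The differential then has rank $(N-1)^2$, so $f$ is a submersion at $U$ into the affine hull of $\mathcal B_N$. Its image therefore contains a ball around $W_N$.

Moreover, near $U$ the set $f^{-1}(W_N)$ is a manifold of dimension $2N-1$. It contains the compact manifold $\{D_1UD_2\}$, with $D_1,D_2$ diagonal unitary, which has the same dimension. The two coincide near $U$, so $U$ is isolated.

## 3 A complex Hadamard matrix of order $N=pn$

Let $N=pn$ satisfy (1), and put $\omega=e^{2\pi\mathrm i/p}$ and $\zeta=e^{2\pi\mathrm i/n}$. Every prime factor of $n$ is at least $p$, so $n$ is coprime to $1,\dots,p-1$. Fractions in exponents of $\zeta$ are computed in $\mathbb Z_n$.

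For $u,v\in\mathbb Z_n^2$ write $[u,v]=u_1v_2-u_2v_1$. The Weyl operators
$$D(u)|c\rangle=\zeta^{-u_2(c+u_1/2)}|c+u_1\rangle$$
form a basis of $M_n(\mathbb C)$ and satisfy
$$D(u)D(v)=\zeta^{[u,v]/2}D(u+v). \tag{3}$$
The operators $D(0,1)$ and $D(1,m)$ have simple spectrum, with orthonormal eigenvectors
$$\phi^{(0,1)}_a=|a\rangle,\qquad \phi^{(1,m)}_a=n^{-1/2}\sum_c\zeta^{ac-mc^2/2}|c\rangle,\qquad a\in\mathbb Z_n .$$
For each of these directions $k$, the projections onto the vectors $\phi^k_a$ span the same algebra as the powers $D(k)^s=D(sk)$.

We use four directions,
$$k=(1,0),\qquad k'=(1,1),\qquad l=(0,1),\qquad l'=(1,\beta).$$
If $p$ is odd, take $\beta=-1$. If $p=2$, choose $\beta$ so that, for every prime $q\mid n$,
$$\beta(\beta-1)\text{ is a quadratic nonresidue mod }q,\qquad 2\beta\not\equiv1\pmod q\ \text{ if }q\ge5. \tag{4}$$
Such a choice exists. The Legendre symbols of $\beta(\beta-1)$ over $\mathbb Z_q$ sum to $-1$, so exactly $(q-1)/2$ values of $\beta$ satisfy the first condition. For $q\ge5$ one of them satisfies the second, and the Chinese remainder theorem combines the choices. In all cases $\beta$ and $\beta-1$ are units of $\mathbb Z_n$.

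For $i,j\in\mathbb Z_p$ put
$$k_0=k',\qquad l_0=l',\qquad k_i=k\ \ (i\ne0),\qquad l_j=l\ \ (j\ne0).$$
Let $|\tilde j\rangle=p^{-1/2}\sum_i\omega^{ij}|i\rangle$ be the Fourier basis of $\mathbb C^p$. Define $H$ as the transition matrix between the orthonormal bases $|i\rangle\otimes\phi_a^{k_i}$ and $|\tilde j\rangle\otimes\phi_b^{l_j}$:
$$H_{(i,a),(j,b)}=p^{-1/2}\,\omega^{ij}\,\langle\phi_a^{k_i},\phi_b^{l_j}\rangle. \tag{5}$$
This is a matrix of the type introduced in [7]. Generalized Hadamard matrices of order twice a prime go back to Butson [10].

For $j\neq0$ the scalar product in (5) is $n^{-1/2}$ times a power of $\zeta$. For $j=0$ it is $1/n$ times a quadratic Gauss sum with invertible leading coefficient. Thus all entries of $\sqrt N H$ are $4N$-th roots of unity, and $H$ is a Hadamard matrix.

**Theorem 1.** *For every $N$ satisfying (1), the matrix (5) has defect zero. Consequently it is an isolated complex Hadamard matrix, and $\mathcal U_N$ contains an $(N-1)^2$-dimensional ball centered at $W_N$.*

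By (2), it suffices to prove that $\dim\ker\Gamma_H\le2N-1$.

## 4 Decomposition of the commutator map

Write $E_i=|i\rangle\langle i|$ and $G_j=|\tilde j\rangle\langle\tilde j|$. After a common unitary conjugation, $\mathcal A$ has the basis $E_i\otimes D(u)$ with $u\in\mathbb Z_nk_i$. Likewise $\mathcal C$ has the basis $G_j\otimes D(v)$ with $v\in\mathbb Z_nl_j$. By (3), the commutator of two such elements is
$$\zeta^{-[u,v]/2}\big(\zeta^{[u,v]}E_iG_j-G_jE_i\big)\otimes D(u+v).$$

Each $[k_i,l_j]$ is a unit. So for given $i,j$, every $\xi\in\mathbb Z_n^2$ has a unique decomposition $\xi=u+v$ of this kind, and
$$[u,v]=\frac{[k_i,\xi]\,[\xi,l_j]}{[k_i,l_j]}.$$
Put $z_{ij}=\zeta^{[u,v]}$. The operators $D(\xi)$ are linearly independent, so
$$\dim\ker\Gamma_H=\sum_{\xi\in\mathbb Z_n^2}\dim S_\xi,\qquad S_\xi=\Big\{w\in\mathbb C^{p\times p}:\ \sum_{i,j}w_{ij}\big(z_{ij}E_iG_j-G_jE_i\big)=0\Big\}. \tag{6}$$

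The matrix $z$ has one value in the corner, one along the rest of row $0$, one along the rest of column $0$, and one elsewhere. For $i,j\ne0$ we write
$$z_{00}=\kappa,\qquad z_{0j}=\mu,\qquad z_{i0}=\nu,\qquad z_{ij}=\lambda .$$
If $\xi=(x,y)$, these four numbers are powers of $\zeta$ with exponents
$$e_\lambda=xy,\qquad e_\mu=x(y-x),\qquad e_\nu=\frac{y(\beta x-y)}{\beta},\qquad e_\kappa=\frac{(y-x)(\beta x-y)}{\beta-1}. \tag{7}$$

Arrange the numbers in the cyclic order $\lambda,\mu,\kappa,\nu$, and call consecutive ones *neighbors*. The exponents of neighbors differ by a unit times a square:
$$e_\lambda-e_\mu=x^2,\qquad e_\mu-e_\kappa=\frac{(y-x)^2}{\beta-1},\qquad e_\nu-e_\kappa=\frac{(\beta x-y)^2}{\beta(\beta-1)},\qquad e_\lambda-e_\nu=\frac{y^2}{\beta}. \tag{8}$$

The *support* of $\xi$ is the set of primes $q\mid n$ with $\xi\not\equiv0\pmod q$. Modulo such a prime, at most one of the linear forms $x,\ y-x,\ \beta x-y,\ y$ vanishes.

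- If none vanishes, we call $q$ *regular*. Then $q$ divides the orders of all four numbers.
- If one vanishes, we call $q$ *singular*. Then the exponents of exactly one pair of neighbors vanish mod $q$, and $q$ divides the orders of the other two numbers only.

Since $n$ is squarefree, this has the following consequence.

**(F)** *Let $\xi\ne0$, and suppose that two of $\lambda,\mu,\kappa,\nu$ equal $1$. Then they are neighbors, the other two differ from $1$, and $\xi$ lies on the corresponding line $x=0$, $y=x$, $y=\beta x$ or $y=0$.*

We shall prove the following bounds, in which the last three lines refer to $\xi\ne0$:
$$\dim S_\xi\le\begin{cases}2p-1&\text{if }\xi=0,\\ p-1&\text{if }\lambda=\mu=1\text{ or }\lambda=\nu=1,\\ 1&\text{if }\kappa=\mu=1\text{ or }\kappa=\nu=1,\\ 0&\text{otherwise.}\end{cases} \tag{9}$$
Each of the four lines in (F) has $n-1$ nonzero points. So (6) and (9) give
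$$\dim\ker\Gamma_H\le(2p-1)+2(n-1)(p-1)+2(n-1)=2N-1,$$
which is Theorem 1.

## 5 The defect of the matrix $H$

We now prove (9). The $(i,i-d)$ entry of the equation in (6), in the standard basis, reads
$$\sum_jz_{ij}w_{ij}\,\omega^{jd}=\sum_jw_{i-d,j}\,\omega^{jd},\qquad i,d\in\mathbb Z_p. \tag{10}$$
Its $(j-d,j)$ entry in the Fourier basis reads
$$\sum_iz_{ij}w_{ij}\,\omega^{id}=\sum_iw_{i,j-d}\,\omega^{id}.$$
This is (10) for the transposed matrices. We may therefore exchange rows and columns, provided we also exchange $\mu$ and $\nu$. Setting $d=0$ in both equations gives
$$\sum_j(z_{ij}-1)w_{ij}=0,\qquad\sum_i(z_{ij}-1)w_{ij}=0. \tag{11}$$
We write $\hat w_i(d)=\sum_jw_{ij}\omega^{jd}$ for the Fourier transform of row $i$.

**The case $\lambda=1$.** Suppose first that $z_{ij}w_{ij}=w_{ij}$ for all $i,j$. Then (10) says that $\hat w_i(d)=\hat w_{i-d}(d)$. Since $p$ is prime, $\hat w_i(d)$ is independent of $i$ for every $d\ne0$. Hence
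$$w_{ij}=a_i+b_j \tag{12}$$
for some numbers $a_i,b_j$. In particular $\dim S_0\le2p-1$.

Now let $\xi\ne0$ and $\lambda=1$. If $\nu=1$, then $\mu,\kappa\ne1$ by (F), and the column sums in (11) force row $0$ of $w$ to vanish. Thus (12) applies. The $b_j$ are then all equal, and $\dim S_\xi\le p-1$. The case $\mu=1$ follows by transposition.

If $\mu,\nu\ne1$, then also $\kappa\ne1$ by (F). The sums (11) over rows $i\ne0$, over columns $j\ne0$, and finally over row $0$ show that row $0$ and column $0$ of $w$ vanish. Again (12) applies, and now it gives $w=0$.

**The case $\lambda\ne1$.** Put $r_j=w_{0j}$, $c_i=w_{i0}$ and $t=w_{00}$. Put also $\theta=\lambda^{p-1}$, which has the same order as $\lambda$. Equation (10) becomes
$$\hat w_{i-d}(d)=\lambda\hat w_i(d)+(\nu-\lambda)c_i\quad(i\ne0),\qquad \hat w_{-d}(d)=\mu\hat w_0(d)+(\kappa-\mu)t .$$
For $d=0$ we obtain
$$\hat w_i(0)=\frac{\nu-\lambda}{1-\lambda}\,c_i\qquad(i\ne0). \tag{13}$$
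For $d\ne0$ we iterate downward from $s=p-1$ and find, for $0\le s\le p-1$,
$$\hat w_{sd}(d)=\lambda^{p-1-s}\big(\mu\hat w_0(d)+(\kappa-\mu)t\big)+(\nu-\lambda)\sum_{u=s+1}^{p-1}\lambda^{u-s-1}c_{ud}. \tag{14}$$
Thus $w$ is determined by its row $0$ and column $0$. For $s=0$, equation (14) is the closing condition
$$(1-\theta\mu)\,\hat w_0(d)=\theta(\kappa-\mu)t+(\nu-\lambda)\sum_{u=1}^{p-1}\lambda^{u-1}c_{ud},\qquad d\ne0. \tag{15}$$

Proposition 2 in Appendix A shows that $r_j=\rho$ and $c_i=\gamma$ are constant for $i,j\ne0$. For $p=2$ this is automatic. Then $\hat w_0(d)=t-\rho$ for $d\neq0$, and (15) and (11) give three equations in three unknowns:
$$\begin{aligned}&(1-\theta\kappa)\,t=(1-\theta\mu)\,\rho+(\nu-\lambda)\frac{1-\theta}{1-\lambda}\,\gamma,\\ &(1-\kappa)\,t+(p-1)(1-\mu)\,\rho=0,\\ &(1-\kappa)\,t+(p-1)(1-\nu)\,\gamma=0.\end{aligned} \tag{16}$$
Recall that $\theta\ne1$. By (F) and transposition, only four possibilities need to be considered.

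1. If $\kappa=\mu=1$ and $\nu\ne1$, then $\gamma=0$ and $t=\rho$. Hence $\dim S_\xi\le1$.
2. If only $\kappa$ equals $1$, then $\rho=\gamma=0$, and so $t=0$.
3. If only $\mu$ equals $1$, then $t=0$, so $\gamma=0$ and $\rho=0$.
4. If none of the four numbers equals $1$, the last two equations make $(t,\rho,\gamma)$ proportional to
$$\Big(\frac{p-1}{1-\kappa},\ -\frac1{1-\mu},\ -\frac1{1-\nu}\Big).$$

In the fourth case, suppose that there is a nonzero solution. Substitute it into the first equation of (16) and divide by $1-\theta$. The result is
$$\frac{p\,\theta}{1-\theta}+\frac{p-1}{1-\kappa}+\frac1{1-\mu}+\frac1{1-\nu}-\frac1{1-\lambda}=0 .$$
Introduce $C(\alpha)=(1+\alpha)/(1-\alpha)$, so that $C(e^{2\pi\mathrm ih})=\mathrm i\cot\pi h$. The constant terms cancel, and we are left with a relation between five cotangents:
$$p\,C(\lambda^{p-1})+(p-1)\,C(\kappa)+C(\mu)+C(\nu)-C(\lambda)=0. \tag{17}$$
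Proposition 4 in Appendix B shows that (17) never holds. Hence $S_\xi=0$ in this case too. This proves (9) and Theorem 1.

## 6 Concluding Remarks

We have shown that $W_N$ is an interior point of $\mathcal U_N$ for every squarefree $N$, and for every $N=p^2m$ in which $p$ is an odd prime and $m$ is a squarefree product, possibly empty, of larger primes. In each of these orders formula (5) gives an isolated Hadamard matrix built of roots of unity. Among products of two primes, the known exception $N=4$ is therefore the only one. Since $f$ is an analytic submersion at $H$, a unitary preimage of $B$ can be chosen to depend analytically on $B$ near $W_N$.

We have not determined whether $N=4$ is the only exception among all orders, and we give no estimate for the radius of the ball. The hypothesis that $n$ is squarefree is essential to our construction. If $q^2\mid n$, every $\xi\in(n/q)\mathbb Z_n^2$ has $z_{ij}=1$ for all $i,j$, and the matrix (5) has positive defect. Other matrices will be needed for orders such as $2^k$.

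## Appendix A. Vanishing of the nontrivial character sums

We use a standard fact about a root of unity $\alpha\ne1$. If its order is a power of a prime $q$, then $1-\alpha$ is a nonunit dividing $q$ in the ring of algebraic integers. Otherwise $1-\alpha$ is a unit.

**Proposition 2.** *Let $p$ be odd, $\lambda\ne1$ and $w\in S_\xi$. Then $r_j$ and $c_i$ are constant for $i,j\ne0$.*

**Proof.** Fix a nontrivial character $\chi$ of $\mathbb Z_p^\times$, and put
$$c_\chi=\sum_{i\ne0}\chi(i)c_i,\qquad r_{\bar\chi}=\sum_{j\ne0}\bar\chi(j)r_j,\qquad F_\chi=\sum_{u=1}^{p-1}\chi(u)\lambda^u,\qquad g_\chi=\sum_{u=1}^{p-1}\chi(u)\omega^u .$$
It suffices to show that $c_\chi=r_{\bar\chi}=0$. We have
$$g_\chi g_{\bar\chi}=\chi(-1)p,\qquad F_{\bar\chi}=\chi(-1)\lambda^p\,\overline{F_\chi},\qquad \sum_{d\ne0}\chi(d)\hat w_0(d)=g_\chi r_{\bar\chi},$$
where the second identity follows from the substitution $u\mapsto p-u$.

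Multiply (15) by $\lambda\chi(d)$ and sum over $d\ne0$. Do the same for the transposed equation, with $\bar\chi$ in place of $\chi$. This gives
$$\lambda(1-\theta\mu)\,g_\chi\,r_{\bar\chi}=(\nu-\lambda)F_{\bar\chi}\,c_\chi,\qquad \lambda(1-\theta\nu)\,g_{\bar\chi}\,c_\chi=(\mu-\lambda)F_\chi\,r_{\bar\chi}. \tag{18}$$
Suppose that $(c_\chi,r_{\bar\chi})\ne(0,0)$.

*Case 1: $\lambda^p\ne1$.* The determinant of (18) vanishes, so
$$p\,\lambda^{2-p}(1-\theta\mu)(1-\theta\nu)=(\mu-\lambda)(\nu-\lambda)\,|F_\chi|^2 .$$
The order $m$ of $\lambda$ has a prime factor $q>p$, and $xy\not\equiv0\pmod q$. By (8), $q$ divides the orders of $\lambda/\mu$ and $\lambda/\nu$. Hence $\mu-\lambda$ and $\nu-\lambda$ are coprime to $p$. It follows that
$$A=|F_\chi|^2/p$$
is an algebraic integer.

Since $m$ is coprime to $p-1$, the Galois group of $\mathbb Q(\lambda,e^{2\pi\mathrm i/(p-1)})$ acts on the two generators independently. It sends $pA$ to the nonnegative numbers
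$$\Big|\sum_{u=1}^{p-1}\chi'(u)\lambda^{hu}\Big|^2,$$
where $\chi'$ is a conjugate of $\chi$ and $h\in\mathbb Z_m^\times$.

We average these numbers over $h$. For distinct $u,u'\in\{1,\dots,p-1\}$, the difference $u-u'$ is coprime to $m$. Therefore $\sum_h\lambda^{h(u-u')}$ is the sum $\varepsilon=\pm1$ of the primitive $m$-th roots of unity. Moreover $\sum_{u\ne u'}\chi'(u)\overline{\chi'(u')}=-(p-1)$. So the conjugates of $A$ have mean
$$\frac{p-1}{p}\Big(1-\frac{\varepsilon}{\varphi(m)}\Big),$$
where $\varphi$ is Euler's function.

As $\varphi(m)\ge q-1>p-1$, this mean lies strictly between $0$ and $1$. Thus $A\ne0$, and its norm lies strictly between $0$ and $1$ by the inequality of arithmetic and geometric means. This is impossible for an algebraic integer.

*Case 2: $\lambda^p=1$.* Now $F_{\bar\chi}$ is a Gauss sum, so $|F_{\bar\chi}|^2=p$. Also $xy\not\equiv0\pmod p$, so $\mu\ne\lambda$ and $\nu\ne\lambda$ by (8). The first equation of (18) becomes
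$$(\lambda-\mu)\,g_\chi r_{\bar\chi}=(\nu-\lambda)F_{\bar\chi}c_\chi. \tag{19}$$
In particular $c_\chi\ne0$.

Fourier inversion gives $pc_i=\sum_d\hat w_i(d)$. Multiply this by $\chi(i)$ and sum over $i\ne0$. For $d=0$ use (13), and for $d\ne0$ use (14) with $i=sd$. We obtain
$$p\,c_\chi=\frac{\nu-\lambda}{1-\lambda}\,c_\chi+\frac\mu\lambda\,\overline{F_{\bar\chi}}\;g_\chi r_{\bar\chi}+(\nu-\lambda)\,\Theta\,c_\chi,$$
where
$$\Theta=\sum_{1\le s<u\le p-1}\chi(s)\bar\chi(u)\lambda^{u-s-1}$$
is an algebraic integer. Substituting (19) and dividing by $(\nu-\lambda)c_\chi$ yields
$$\frac1{1-\lambda}=\frac p{\nu-\lambda}-\frac{p\,\mu}{\lambda(\lambda-\mu)}-\Theta .$$
At a prime ideal above $p$, every term on the right is integral. The left side is not, because $\lambda$ has order $p$. This contradiction completes the proof. ∎

## Appendix B. A relation between five cotangents

For an odd Dirichlet character $\psi$ mod $m$, primitive or not, the partial fraction expansion of the cotangent and Dirichlet's theorem give
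$$\sum_{h\in\mathbb Z_m^\times}\psi(h)\cot\frac{\pi h}m=\frac{2m}\pi L(1,\psi)\ne0. \tag{20}$$

Consider the free abelian group with one generator for each pair $\{\alpha,\alpha^{-1}\}$ of $n$-th roots of unity different from $1$. We write its signed generators as $[\alpha]$, with $[\alpha^{-1}]=-[\alpha]$. Part (a) of the next lemma is the theorem of Chowla and Okada on the independence of cotangents [11]. We include the short argument, since part (b) uses it too.

**Lemma 3.** *Let $\alpha_j\ne1$ be $n$-th roots of unity, and let $a_j$ be integers with $\sum_ja_jC(\alpha_j)=0$.*

*(a) If all the $\alpha_j$ have the same order, then $\sum_ja_j[\alpha_j]=0$.*

*(b) Let $m$ be maximal under divisibility among the orders of the $\alpha_j$. Among the terms of order $m$, no $|a_j|$ exceeds the sum of the others.*

**Proof.** In (a), let $m$ be the common order. In both parts, write $\alpha_j=e^{2\pi\mathrm ih_j/m}$ for the terms of order $m$, and let $\psi$ be an odd character mod $m$. Apply the automorphism $\zeta\mapsto\zeta^h$ to the relation, multiply by $\psi(h)$, and sum over $h\in\mathbb Z_n^\times$. By (20), each term of order $m$ contributes $a_j\bar\psi(h_j)$ times one and the same nonzero constant.

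In (a) there are no other terms, so $\sum_j a_j\bar\psi(h_j)=0$ for every odd $\psi$. This says that the odd part of the function $\sum_j a_j\delta_{h_j}$ on $\mathbb Z_m^\times$ vanishes, which is the assertion.

In (b), choose $\psi$ odd and nontrivial at every prime factor of $m$. This is possible because the nontrivial character mod $3$ is odd, and every prime $q\ge5$ has nontrivial characters of both parities. If the order of $\alpha_j$ is not $m$, then some prime $q\mid m$ does not divide it. The value $C(\alpha_j^h)$ is then independent of $h$ mod $q$, so this term contributes zero. The triangle inequality, applied to the remaining terms, gives (b). ∎

**Proposition 4.** *If none of the numbers $\lambda,\mu,\nu,\kappa$ given by (7) equals $1$, then relation (17) does not hold.*

**Proof.** Assume that (17) holds. The support of $\xi$ is nonempty.

*Odd $p$, all primes in the support regular.* All five roots of unity in (17) have the same order. Lemma 3(a) gives
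$$p\big([\lambda^{p-1}]+[\kappa]\big)=[\lambda]+[\kappa]-[\mu]-[\nu].$$
On the right, the absolute values of the coefficients sum to at most $4$. On the left they sum to $0$ or to $2p\ge6$. Hence both sides vanish, so
$$\kappa=\lambda^{1-p},\qquad[\lambda]+[\kappa]=[\mu]+[\nu].$$
By (8), $\lambda$ differs from both $\mu$ and $\nu$. The second equality therefore forces $\kappa=\lambda^{-1}$. Then $\lambda^{p-2}=1$, which is impossible because $n$ is coprime to $p-2$.

*Odd $p$, some prime $q$ singular.* Exactly one pair of neighbors has orders divisible by $q$. Let $m$ be maximal among these two orders. It is then maximal among all the orders in (17).

The terms of order $m$ come from this pair, which does not contain both $\lambda$ and $\kappa$. The absolute values of their coefficients in (17) therefore form one of the lists
$$(p,1,1),\qquad(p,1),\qquad(p-1,1),\qquad(p-1),\qquad(1).$$
Since $p\ge3$, the first entry of each list exceeds the sum of the others. This contradicts Lemma 3(b).

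*The case $p=2$.* Relation (17) now reads
$$C(\lambda)+C(\mu)+C(\nu)+C(\kappa)=0 .$$
We claim that the support contains a regular prime, and that the four numbers split into two pairs of mutual inverses. If every prime in the support is regular, this follows from Lemma 3(a).

Otherwise let $q$ be the largest singular prime. Write $\zeta=\zeta'\eta$, where $\zeta'$ has order $n/q$ and $\eta$ has order $q$, and put $\mathbb K=\mathbb Q(\zeta')$. Two of the four numbers lie in $\mathbb K$. The other two are neighbors of the form
$$\alpha_1=\alpha_1'\eta^a,\qquad\alpha_2=\alpha_2'\eta^b,$$
where $\alpha_1',\alpha_2'$ are powers of $\zeta'$ and $a,b\not\equiv0\pmod q$. Substituting each of the four lines of (F) into (7) shows that
$$a/b\equiv\big(\beta/(\beta-1)\big)^{\pm1}\pmod q .$$
In particular $a\not\equiv b$. The number $c=C(\alpha_1)+C(\alpha_2)$ lies in $\mathbb K$, and
$$2(1-\alpha_1\alpha_2)=c\,(1-\alpha_1-\alpha_2+\alpha_1\alpha_2). \tag{21}$$

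If $q\ge5$, then $a+b\not\equiv0$ by (4). The powers $1,\eta^a,\eta^b,\eta^{a+b}$ are then distinct, and hence linearly independent over $\mathbb K$. Comparing coefficients in (21) gives both $c=0$ and $c=2$, a contradiction.

So $q=3$ and $b\equiv-a$. Then $\alpha_1\alpha_2\in\mathbb K$, and (21) gives $c(\alpha_1+\alpha_2)\in\mathbb K$. The two numbers lying in $\mathbb K$ differ from $1$, so the support contains a prime $q'\ge5$. This prime is regular by the choice of $q$.

By (8), the exponents of $\alpha_1$ and $\alpha_2$ differ mod $q'$. Hence $\alpha_1'\ne\alpha_2'$, and so $\alpha_1+\alpha_2\notin\mathbb K$. It follows that $c=0$, that is, $\alpha_1\alpha_2=1$. The other two values of $C$ then also sum to zero, so those two numbers are mutual inverses as well. This proves the claim.

Finally, work modulo a regular prime. The claim gives
$$e_\lambda^{-1}+e_\mu^{-1}+e_\nu^{-1}+e_\kappa^{-1}=0 .$$
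From (7) we also have
$$e_\lambda^{-1}-e_\mu^{-1}=-\frac1{y(y-x)}=e_\nu^{-1}-e_\kappa^{-1}.$$
Adding these equations gives $2(e_\lambda^{-1}+e_\kappa^{-1})=0$, so $e_\lambda+e_\kappa=0$. However,
$$(1-\beta)(e_\lambda+e_\kappa)=(y-\beta x)^2-\beta(\beta-1)x^2,$$
and the right side is nonzero by (4). This contradiction completes the proof. ∎
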